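\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}

\title{Topological groups all of whose actions have\\ equivariant compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of de Vries (1978), every continuous action of a locally compact group on a Tychonoff space extends to a compactification. We show that this conclusion holds for a topological group $G$ if and only if $G$ carries a certain, possibly non-linear, substitute for the Haar integral. Every other group acts continuously on an infinite Tychonoff space whose only equivariant compactification is a point. The second alternative covers all groups that are not locally precompact, and all $\sigma$-compact groups that are not locally compact. In particular it covers $\Q$ and the integers with the $p$-adic topology, which answers a question of Megrelishvili. The first alternative covers all pseudocompact groups and all non-measurable subgroups of $\R$, so the converse to the theorem of de Vries is false.
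\end{abstract}

\section{Introduction}

A continuous action of a topological group $G$ on a Tychonoff space $X$ is much easier to study if it extends continuously to a compact space containing $X$. In that case the $G$-space $X$ is called \emph{$G$-Tychonoff}. De Vries asked in 1975 whether this always happens \cite{dV75}, and proved that it does when $G$ is locally compact \cite{dV78}. Following \cite{MS}, we call $G$ a \emph{V-group} if every Tychonoff $G$-space is $G$-Tychonoff.

The first group without this property was found by Megrelishvili \cite{Me88}. Later Megrelishvili and Scarr \cite{MS} showed that an $\aleph_0$-bounded V-group has to be locally precompact, that is, dense in a locally compact group. Pestov \cite{Pe17} solved a problem of Smirnov by producing an action on the space of rationals whose only equivariant compactification is a point. The acting group in his example is built for the purpose, together with the space.

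These results leave the class of V-groups undetermined, and they say nothing about dense subgroups of locally compact groups. Megrelishvili \cite{Me07} asked whether some locally precompact group fails to be a V-group, and singled out two cases: the group $\Q$ of rationals, and the group $({\mathbb Z},\tau_p)$ of integers with the $p$-adic topology. We know of no answer in the literature. In the positive direction, actions of locally pseudocompact groups were treated in \cite{AS} under additional assumptions on the space, but we are not aware of any earlier example of a V-group that is not locally compact.

We characterize V-groups. The condition is that the set of continuous functions $G\to[0,1]$ should carry a non-constant real functional which respects continuous convergence and changes uniformly little under small translations. We call such functionals \emph{admissible}. If only the constant functionals are admissible, then $G$ fails to be a V-group as badly as possible: every Tychonoff $G$-space embeds into one whose only equivariant compactification is a point. So the phenomenon discovered in \cite{Pe17} occurs for every group for which it is not trivially excluded.

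The condition can be tested. We deduce that every V-group is locally precompact, with no assumption on its size, and that every $\sigma$-compact V-group is locally compact. Hence neither $\Q$ nor $({\mathbb Z},\tau_p)$ is a V-group. On the other hand, a dense subgroup of a locally compact group is a V-group as soon as it is not locally null for the Haar measure.

The method has a parallel in the work of Mbombo and Pestov \cite{MP} on the Urysohn--Kat\v etov spaces of uncountable density \cite{kat}. In such a space a Kat\v etov function prescribed on a whole orbit of a small group is realized by a single point. By applying continuity at that point, they obtain a uniform property of the group itself. We construct, for an arbitrary group, a $G$-space with a one-point extension property of the same kind: every prescribed function on the group is realized along the orbit of some point. A function coming from an equivariant compactification, evaluated at these points, then becomes an admissible functional. We iterate the extension in the manner of Kat\v etov, and, as in \cite[Section 6]{MP}, continuity of the action survives the iteration because it is expressed by an inequality that each extension inherits. Borrowed arguments are credited where they occur.

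\section{The construction of the space $Z(\Lambda)$}

All groups and spaces are Hausdorff, and the action on a $G$-space is jointly continuous. A bounded continuous function $f$ on a $G$-space $X$ is \emph{$G$-uniform} if for each $\e>0$ there is a neighbourhood $U$ of the identity $e$ with $\abs{f(gx)-f(x)}\le\e$ for all $g\in U$ and $x\in X$. We use two standard facts \cite{dV77}. Every continuous function on a compact $G$-space is $G$-uniform. A Tychonoff $G$-space is $G$-Tychonoff if and only if its $G$-uniform functions separate points from closed sets. By the first fact, if all $G$-uniform functions on $X$ are constant, then so is every continuous equivariant map from $X$ to a compact $G$-space. This is what we mean by saying that the only equivariant compactification of $X$ is a point.

The group $G$ acts on the set $C(G)$ of continuous real functions by
\[(gu)(h)=u(hg).\]
We write $C$ for the set of those $u\in C(G)$ with values in $[0,1]$. A net $(u_i)$ in $C(G)$ \emph{converges continuously} to $u\in C(G)$ if for every $g\in G$ and $\e>0$ there are a neighbourhood $V$ of $g$ and an index $i_0$ such that $\abs{u_i-u}\le\e$ on $V$ for all $i\geq i_0$. Convergence of filters is defined in the same way. On a power $C(G)^J$, both the action and the convergence are taken coordinatewise.

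\begin{remark}
\label{r:dini}
An increasing net in $C(G)$ whose pointwise limit $u$ is continuous converges to $u$ continuously. Indeed, an inequality $u(g)-u_i(g)<\e$ persists on a neighbourhood of $g$, and there it holds for all later indices.
\end{remark}

Let $\Lambda\subseteq C(G)^J$ be a non-empty $G$-invariant set. A bounded map $\Phi\colon\Lambda\to\R$ is an \emph{admissible functional} if
\begin{itemize}
\item[(A1)] $\Phi(\bu_i)\to\Phi(\bu)$ whenever a net $(\bu_i)$ in $\Lambda$ converges continuously to $\bu\in\Lambda$;
\item[(A2)] for each $\e>0$ there is a neighbourhood $U$ of $e$ with $\abs{\Phi(g\bu)-\Phi(\bu)}\le\e$ for all $g\in U$ and $\bu\in\Lambda$.
\end{itemize}
For example, if $G$ is locally compact, $\mu$ is a right Haar measure and $\psi$ is continuous with compact support, then $u\mapsto\int u\psi\,d\mu$ is admissible on $C$.

Suppose a $G$-space is equipped with continuous real functions $F_j$, $j\in J$. The \emph{trace} of a point $z$ is the element of $C(G)^J$ whose $j$-th coordinate is $h\mapsto F_j(hz)$. If $z$ has trace $\bu$, then $gz$ has trace $g\bu$. The next lemma is our version of the one-point extension property.

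\begin{lemma}
\label{l:realize}
Let $\Lambda\subseteq C(G)^J$ be non-empty and $G$-invariant. There are a Tychonoff $G$-space $Z=Z(\Lambda)$ and continuous functions $F_j\colon Z\to\R$, $j\in J$, with the following properties.
\begin{itemize}
\item[(a)] The trace of every point of $Z$ belongs to $\Lambda$.
\item[(b)] For every $G$-uniform function $f$ on $Z$ there is an admissible functional $\Phi$ on $\Lambda$ such that each $\bu\in\Lambda$ is the trace of some point $z$ with $f(z)=\Phi(\bu)$.
\end{itemize}
\end{lemma}

\begin{proof}
We first realize all convergent filters. Let $\mathcal F$ be a filter on $\Lambda$ converging continuously to $\bu\in\Lambda$. Topologize $(\Lambda\times\N)\cup\{\infty\}$ so that the points of $\Lambda\times\N$ are isolated and the sets
\[\left(A\times\{n,n+1,\ldots\}\right)\cup\{\infty\},\qquad A\in{\mathcal F},\ n\in\N,\]
form a basis at $\infty$. This space is Hausdorff and zero-dimensional. Label its points by $\ell(\bv,n)=\bv$ and $\ell(\infty)=\bu$. Let $P$ be the topological sum of these spaces over all such pairs $({\mathcal F},\bu)$. Put
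\[Y=G\times P,\qquad k(g,q)=(kg,q),\qquad F_j(g,q)=\ell(q)_j(g).\]
Then $Y$ is an infinite Tychonoff $G$-space, and each $F_j$ is continuous by the definition of continuous convergence. The trace of $(g,q)$ is $g\ell(q)$, so the set of traces is exactly $\Lambda$. Write $y\sim y'$ if $y$ and $y'$ have the same trace. This is a $G$-invariant equivalence relation, and each $F_j$ is constant on its classes.

Next we force continuous functions to respect $\sim$, by a variant of the Tychonoff plank. Let ${\mathfrak m}=\abs Y$, and let $S$ be a set of cardinality ${\mathfrak m}^{++}$. Add to $Y$ an isolated fixed point $\ast$, and consider the Tychonoff $G$-space $(Y\cup\{\ast\})^S$. Denote by $[y,s]$ the point whose $s$-th coordinate is $y\in Y$ and whose other coordinates are $\ast$. For $s\ne t$, denote by $[y,s;y',t]$ the point with coordinates $y$ at $s$, $y'$ at $t$, and $\ast$ elsewhere. Define
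\[Z=\{[y,s]\colon y\in Y,\ s\in S\}\cup\{[y,s;y',t]\colon y\sim y',\ s\neq t\}.\]
This is a $G$-subspace. For $z\in Z$ put $F_j(z)=F_j(z_s)$, where $s$ is any index with $z_s\ne\ast$. The choice of $s$ does not matter. Since the sets $\{z\colon z_s\neq\ast\}$ are open, $F_j$ is continuous on $Z$. Property (a) is clear.

Let $f$ be $G$-uniform on $Z$. For fixed $s$ and $y\sim y'$, the points $[y,s;y',t]$ converge to $[y,s]$ along the cofinite filter in $t$. Therefore
\begin{equation}
\label{eq:plank}
f([y,s;y',t])=f([y,s])
\end{equation}
for all but countably many $t$. So there is a set $E(s)\subseteq S$ of cardinality at most $\mathfrak m$, containing $s$, such that (\ref{eq:plank}) holds for all $t\notin E(s)$ and all pairs $y\sim y'$. Take $S_0\subseteq S$ of cardinality ${\mathfrak m}^+$. Choose $t$ outside $\bigcup_{s\in S_0}E(s)$, and then choose $s\in S_0\setminus E(t)$. For all $y\sim y'$ we get
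\[f([y,s])=f([y,s;y',t])=f([y',t]).\]
The case $y=y'$ shows that the right-hand side equals $f([y',s])$. Hence the function $f_s(y)=f([y,s])$ on $Y$ depends only on the trace of $y$.

Define $\Phi(\bu)=f_s(y)$, where $y\in Y$ is any point with trace $\bu$. The function $f_s$ is $G$-uniform, so $\Phi$ is bounded and satisfies (A2). If a net in $\Lambda$ converges continuously to $\bu\in\Lambda$, then so does its filter of tails $\mathcal F$. Continuity of $f_s$ at the point $(e,\infty)$ belonging to the pair $({\mathcal F},\bu)$ gives (A1). The point required in (b) is $z=[y,s]$.
\end{proof}

\section{Kat\v etov constraints and extensions of actions}

We want to attach spaces of the form $Z(\Lambda)$ to a given $G$-space infinitely many times. To keep the action continuous, we record its continuity in a form that new points can be required to obey.

A \emph{scheme} is a set $J$ with the following structure. Some elements $j\in J$ have a \emph{parent} $p(j)\in J$, and every sequence $j,p(j),p(p(j)),\ldots$ terminates. Each $j$ that has a parent is assigned an element $g_j\in G$, numbers $c_j\in[0,1]$ and $\e_j>0$, and a continuous right-invariant pseudometric $\rho_j$ on $G$. Let $\Lambda_J$ be the set of all $\bu\in C^J$ such that, for each $j$ with a parent and all $h,k\in G$,
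\begin{equation}
\label{eq:valid}
u_j(h)>0\ \Longrightarrow\ \abs{u_{p(j)}(k)-c_j}\le\e_j+\rho_j(k,g_jh).
\end{equation}
The set $\Lambda_J$ contains $0$, and it is $G$-invariant because the $\rho_j$ are right-invariant.

A function $a$ on $G$ is \emph{right uniformly continuous} if $\sup_h\abs{a(kh)-a(h)}\to0$ as $k\to e$.

\begin{lemma}
\label{l:scheme}
Suppose every admissible functional on $C$ is constant. Then for each scheme $J$, every admissible functional $\Phi$ on $\Lambda_J$ is constant.
\end{lemma}

\begin{proof}
Call $\ba\in\Lambda_J$ \emph{elementary} if its coordinates are right uniformly continuous and only finitely many of them are non-zero. We first show that $\Phi(\ba)=\Phi(0)$ for elementary $\ba$, by induction on the number of non-zero coordinates. If $\ba\neq0$, choose $j$ such that $a_j\neq0$ and $a_l=0$ whenever $p(l)=j$.

Let $T$ be the closure of $G\ba$ in the compact space $([0,1]^G)^J$. Each family $\{ga_l\colon g\in G\}$ is equicontinuous. So $T$ is a $G$-invariant subset of $C^J$, and pointwise convergence in $T$ implies continuous convergence. Condition (\ref{eq:valid}) passes to pointwise limits, whence $T\subseteq\Lambda_J$. For $\bt\in T$ and $w\in C$, let $\bt[w]$ be obtained from $\bt$ by replacing $t_j$ with the product $wt_j$. This can only shrink the set where the $j$-th coordinate is positive, and $t_l=0$ whenever $p(l)=j$. Thus $\bt[w]\in\Lambda_J$. Put
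\[\Psi(w)=\sup_{\bt\in T}\abs{\Phi(\bt[w])-\Phi(\bt[0])}.\]

The functional $\Psi$ is bounded, and satisfies (A2) because $g(\bt[w])=(g\bt)[gw]$ and $gT=T$. Suppose $w_i\to w$ continuously. Then $\Phi(\bt[w_i])\to\Phi(\bt[w])$ uniformly in $\bt$. For otherwise, along a subnet, there would be $\bt_i\to\bt$ in $T$ with $\abs{\Phi(\bt_i[w_i])-\Phi(\bt_i[w])}$ bounded away from zero, although both $\bt_i[w_i]$ and $\bt_i[w]$ converge continuously to $\bt[w]$. So $\Psi$ is admissible on $C$, and by hypothesis $\Psi(1)=\Psi(0)=0$. In particular $\Phi(\ba)=\Phi(\ba[0])$, which completes the induction.

Now let $\bu\in\Lambda_J$ be arbitrary, and let $\mathcal A$ be the set of elementary $\ba\le\bu$. The conclusion of (\ref{eq:valid}) consists of an upper and a lower bound. Every element of $C^J$ lying below $\bu$ inherits the upper bounds from $\bu$, and the lower bounds are preserved by coordinatewise maxima. Hence $\mathcal A$ is directed upwards.

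We claim that the pointwise supremum of $\mathcal A$ is $\bu$. Given $j\in J$, $h_0\in G$ and $\delta>0$, choose a right uniformly continuous $a_j$ with $0\le a_j\le u_j$ and $a_j(h_0)\ge u_j(h_0)-\delta$. If $j$ has a parent, define, by the lower form of Kat\v etov's extension formula,
\[a_{p(j)}(k)=\sup\left(\{0\}\cup\{c_j-\e_j-\rho_j(k,g_jh)\colon a_j(h)>0\}\right).\]
This function is $1$-Lipschitz for $\rho_j$, hence right uniformly continuous. It obeys the lower bound in (\ref{eq:valid}), and it is at most $u_{p(j)}$ because $\bu\in\Lambda_J$. Continue in the same way through the finitely many ancestors of $j$, and let all other coordinates be zero. The result belongs to $\mathcal A$, which proves the claim. By Remark \ref{r:dini} and (A1), $\Phi(\bu)=\lim_{\ba\in\mathcal A}\Phi(\ba)=\Phi(0)$.
\end{proof}

A \emph{marking} of a $G$-space $X$ is a family of continuous functions $f_j\colon X\to[0,1]$, indexed by a scheme $J$, for which all traces belong to $\Lambda_J$. By right invariance of the $\rho_j$, this means that for each $j$ with a parent, and for all $z\in X$ and $k\in G$,
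\begin{equation}
\label{eq:marking}
f_j(z)>0\ \Longrightarrow\ \abs{f_{p(j)}(kz)-c_j}\le\e_j+\rho_j(k,g_j).
\end{equation}
A \emph{witness} for a quadruple $(i,x,g,\e)$, where $i\in J$, $x\in X$, $g\in G$ and $\e>0$, is an index $j$ with $p(j)=i$, $g_j=g$, $\e_j=\e$ and $f_j(x)>0$. The marking is \emph{complete} if the functions $f_j$ generate the topology of $X$ and every quadruple has a witness.

\begin{remark}
\label{r:witness}
If $j$ is a witness for $(i,x,g,\e)$, then (\ref{eq:marking}) gives $\abs{f_i(kz)-f_i(gx)}\le3\e$ whenever $f_j(z)>0$ and $\rho_j(k,g)<\e$. Suppose that $X$ has a complete marking and is an invariant subset of a topological space $X'$ on which $G$ acts, not necessarily continuously. If the $f_j$ extend to continuous functions on $X'$ satisfying (\ref{eq:marking}), it follows that each map $(k,z)\mapsto f_i(kz)$ on $G\times X'$ is continuous at all points of $G\times X$.
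\end{remark}

\begin{lemma}
\label{l:complete}
Every marking of a Tychonoff $G$-space $X$ can be enlarged to a complete marking.
\end{lemma}

\begin{proof}
First add all continuous functions $X\to[0,1]$, with new indices that have no parent. Given a quadruple $(i,x,g,\e)$, choose neighbourhoods $V$ of $e$ and $O$ of $x$ such that $\abs{f_i(kz)-f_i(gx)}\le\e$ for $k\in Vg$ and $z\in O$. Add a new index $j$ with $p(j)=i$, $g_j=g$, $\e_j=\e$ and $c_j=f_i(gx)$. Let $f_j\colon X\to[0,1]$ be continuous, equal to $1$ at $x$ and to $0$ outside $O$. Let $\rho_j$ be a continuous right-invariant pseudometric whose open unit ball around $e$ lies in $V$. Then (\ref{eq:marking}) holds, since $\rho_j(k,g)\ge1$ for $k\notin Vg$. Do this for all quadruples, and repeat the process $\omega$ times.
\end{proof}

\begin{lemma}
\label{l:step}
Suppose every admissible functional on $C$ is constant. Let $X$ be a Tychonoff $G$-space with a complete marking $(f_j)_{j\in J}$. Then $X$ is a $G$-subspace of a Tychonoff $G$-space $X'$ such that the $f_j$ extend to a marking of $X'$ with the same scheme, and every $G$-uniform function on $X'$ is constant on $X$.
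\end{lemma}

\begin{proof}
Put $D=\bigcup_{n\geq0}(n+C)\subseteq C(G)$, and let $Z=Z(\Lambda_J\times D)$ be the space from Lemma \ref{l:realize}. It carries functions $F_j$, $j\in J$, and one more function $H\colon Z\to[0,\infty)$, corresponding to the factor $D$. Every element of $D$ has oscillation at most $1$, so
\begin{equation}
\label{eq:height}
\abs{H(kz)-H(z)}\le1\qquad(k\in G,\ z\in Z).
\end{equation}
Let $X'$ be the disjoint union of the $G$-sets $X$ and $Z$. Extend $f_j$ to $X'$ by $F_j$, and put $H=\infty$ on $X$. Give $X'$ the weakest topology in which the following functions are continuous:
\begin{itemize}
\item[(i)] the functions $f_j$;
\item[(ii)] the function $1/(1+H)$;
\item[(iii)] all real functions that are continuous on $Z$ and vanish outside $\{H\le n\}$ for some $n\in\N$.
\end{itemize}
These functions separate points, so $X'$ is Tychonoff. Both $X$ and $Z$ keep their topologies, and $Z$ is open. Condition (\ref{eq:marking}) holds on $X'$ by Lemma \ref{l:realize}(a).

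The action is continuous on the open set $G\times Z$. Let $(k,z)\to(g,x)$ with $x\in X$. Then $f_j(kz)\to f_j(gx)$ by Remark \ref{r:witness}. Also $H(z)\to\infty$, so $H(kz)\to\infty$ by (\ref{eq:height}). Hence the values at $kz$ of the functions (ii) and (iii) tend to $0$, which is their value at $gx$. Thus $kz\to gx$, and $X'$ is a $G$-space.

Let $f$ be $G$-uniform on $X'$, and let $\Phi$ be the functional on $\Lambda_J\times D$ that Lemma \ref{l:realize}(b) associates with $f\vert_Z$. The set $\Lambda_J\times C$ corresponds to the scheme $J$ with one new index, which has no parent. So by Lemma \ref{l:scheme} the functional $(\bu,w)\mapsto\Phi(\bu,n+w)$ on this set is constant for every $n$. Since $n+C$ meets $n+1+C$, the functional $\Phi$ takes a single value $\gamma$.

Let $x\in X$ have trace $\bu\in\Lambda_J$. For each $n$, regarded as a constant function on $G$, there is a point $z_n\in Z$ with trace $(\bu,n)$ and $f(z_n)=\gamma$. We have $f_j(z_n)=f_j(x)$ for all $j$, and $H(z_n)=n$. Therefore $z_n\to x$, and $f(x)=\gamma$.
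\end{proof}

\section{Admissible functionals and local compactness}

We now look at when $C$ carries a non-constant admissible functional. A group is \emph{locally precompact} if some neighbourhood of $e$ is covered by finitely many right translates of each neighbourhood of $e$. By a theorem of Weil \cite{weil}, such a group is a dense subgroup of a locally compact group, its completion. As in the main proof of \cite{MP}, our first test functions are bumps placed along a uniformly discrete set.

\begin{lemma}
\label{l:lp}
If $G$ is not locally precompact, then every admissible functional $\Phi$ on $C$ is constant.
\end{lemma}

\begin{proof}
Fix $\e>0$, and take a symmetric $U$ as in (A2). There is a symmetric open neighbourhood $V$ of $e$ such that $U$ is not covered by finitely many right translates of $V^4$. So we can choose $h_1,h_2,\ldots\in U$ with $h_nh_m^{-1}\notin V^4$ for $n\ne m$. Each set $Vg$ meets at most one of the sets $Vh_n$. It follows that for every finite $A\subseteq G$ the family $(AVh_n)_n$ is locally finite.

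Suppose $u\in C$ vanishes outside $AV$. Then $h_n^{-1}u$ vanishes outside $AVh_n$, and so $h_n^{-1}u\to0$ continuously. By (A1) and (A2),
\begin{equation}
\label{eq:near}
\abs{\Phi(u)-\Phi(0)}\le\e.
\end{equation}
Choose $\beta\in C$ with $\beta(e)=1$ and $\beta=0$ outside $V$. For arbitrary $u\in C$, the functions
\[u_A(h)=\min\left\{u(h),\ \max_{a\in A}\beta(a^{-1}h)\right\}\]
vanish outside $AV$, and they increase pointwise to $u$ as the finite set $A$ grows. By Remark \ref{r:dini}, inequality (\ref{eq:near}) holds for $u$ too. Since $\e$ is arbitrary, $\Phi$ is constant.
\end{proof}

For the rest of this section $G$ is a dense subgroup of a locally compact group $K$. Let $L$ be the set of continuous compactly supported functions $K\to[0,1]$. We identify them with their restrictions to $G$.

\begin{remark}
\label{r:dense}
For $u\in C$, the set of $v\in L$ with $v\le u$ on $G$ is directed upwards and has pointwise supremum $u$ on $G$. So an admissible functional that is constant on $L$ is constant on $C$.
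\end{remark}

The last step in the next proof is in the spirit of Floyd's argument \cite{floyd} about the order topology of the algebra of regular open sets.

\begin{lemma}
\label{l:sigma}
If $G$ is contained in a proper $\sigma$-compact subgroup $\Gamma$ of $K$, then every admissible functional $\Phi$ on $C$ is constant.
\end{lemma}

\begin{proof}
Let $v\in L$, let $Q\subseteq\Gamma$ be compact, and let $\e>0$. We claim that $Q$ has an open neighbourhood $N$ in $K$ such that
\begin{equation}
\label{eq:cheap}
w\in L,\quad w=v\text{ outside }N\quad\Longrightarrow\quad\abs{\Phi(w)-\Phi(v)}\le3\e.
\end{equation}
Suppose instead that each $N$ has a counterexample $w_N$. Take $U$ as in (A2). The closure of $U$ in $K$ has non-empty interior, and $K\setminus\Gamma$ is dense because it contains a coset of $G$. So the closure of $U$ contains a point $\xi\notin\Gamma$. For each neighbourhood $W$ of $\xi$ choose $g_W\in U\cap W$. Since $v$ is uniformly continuous on $K$, the functions $g_Wv$ converge uniformly to the function $v'(h)=v(h\xi)$.

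If $h\in G$, then $h\xi\notin Q$. Hence there are neighbourhoods $V$ of $h$, $W_0$ of $\xi$ and $N_0$ of $Q$ with $VW_0\cap N_0=\emptyset$. For $W\subseteq W_0$ and $N\subseteq N_0$, the functions $g_Ww_N$ and $g_Wv$ agree on $V\cap G$. So the net $(g_Ww_N)$, indexed by the pairs $(W,N)$, also converges continuously to $v'$. By (A1), $\Phi(g_Ww_N)-\Phi(g_Wv)\to0$. By (A2), $\abs{\Phi(w_N)-\Phi(v)}\le3\e$ for some $N$. This contradiction proves the claim.

Now write $\Gamma=\bigcup_{n\geq1}Q_n$ with $Q_n$ compact, and fix $u\in L$ and $\delta>0$. Put $v_0=0$, and recursively
\[v_n=(1-\pi_n)v_{n-1}+\pi_nu,\]
where $\pi_n\in L$ equals $1$ on a neighbourhood of $Q_n$. By (\ref{eq:cheap}), the support of $\pi_n$ can be taken so close to $Q_n$ that $\abs{\Phi(v_n)-\Phi(v_{n-1})}\le2^{-n}\delta$. On the set $\{\pi_n=1\}$ we have $v_m=u$ for all $m\ge n$. The interiors of these sets cover $G$, so $v_n\to u$ continuously on $G$. Therefore $\abs{\Phi(u)-\Phi(0)}\le\delta$. Thus $\Phi$ is constant on $L$, and Remark \ref{r:dense} applies.
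\end{proof}

A subset of $K$ is \emph{locally null} if its intersection with every compact set has outer Haar measure zero.

\begin{lemma}
\label{l:haar}
If $G$ is not locally null in $K$, then $C$ carries a non-constant admissible functional.
\end{lemma}

\begin{proof}
Let $\mu$ be a right Haar measure on $K$. We recall why every compact set $Q\subseteq K\setminus G$ is null. Take a set $A\subseteq G$ of positive outer measure that is relatively compact in $K$, and a relatively compact Borel set $E\supseteq A$ with $\mu(E)=\mu^\ast(A)$. For $g\in G$ the set $E\cap Qg$ misses $A$, and so is null. The function $k\mapsto\mu(E\cap Qk)$ is continuous, hence vanishes on $K$. By Fubini's theorem its integral is $\mu(E)\mu(Q^{-1})$. So $Q^{-1}$ is null, and therefore so is $Q$.

For $u\in C$ define a lower semicontinuous function on $K$ by
\[\tilde u(k)=\sup\left\{\inf u(N\cap G)\colon N\text{ is open in }K,\ k\in N\right\}.\]
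Fix $\psi\in L$ with $0<\int\psi\,d\mu\le1$, and put $\Phi(u)=\int\tilde u\psi\,d\mu$. Then $\Phi$ is bounded and $\Phi(0)\ne\Phi(1)$. For $g\in G$ we have
\[\Phi(gu)=\int\tilde u(k)\psi(kg^{-1})\,d\mu(k),\]
so (A2) follows from the continuity of translation in $L^1(\mu)$.

Let $u_i\to u$ continuously, and let $\e>0$. Let $\mathcal N$ be the family of open sets $N\subseteq K$ such that eventually $\abs{u_i-u}\le\e$ on $N\cap G$. It covers $G$ and is closed under finite unions. The compact set $\operatorname{supp}\psi\setminus\bigcup\mathcal N$ misses $G$, so it lies in an open set $O$ with $\mu(O)<\e$. The compact set $\operatorname{supp}\psi\setminus O$ lies in a single $N\in\mathcal N$. Eventually $\abs{\tilde u_i-\tilde u}\le\e$ on $N$, and then $\abs{\Phi(u_i)-\Phi(u)}\le2\e$. This proves (A1).
\end{proof}

\section{The characterization of V-groups}

We can now prove the main theorem.

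\begin{theorem}
\label{th:main}
A topological group $G$ is a V-group if and only if the set $C$ of continuous functions $G\to[0,1]$ carries a non-constant admissible functional. If $G$ is not a V-group, then every Tychonoff $G$-space is a $G$-subspace of a Tychonoff $G$-space on which all $G$-uniform functions are constant.
\end{theorem}

\begin{proof}
Suppose first that all admissible functionals on $C$ are constant, and let $X_0$ be a Tychonoff $G$-space. Start with the empty marking and apply Lemmas \ref{l:complete} and \ref{l:step} alternately. We obtain Tychonoff $G$-spaces $X_0\subseteq X_1\subseteq\cdots$ and schemes $J_0\subseteq J_1\subseteq\cdots$, together with functions $f_j$, $j\in\bigcup_nJ_n$, on the $G$-set $X=\bigcup_nX_n$. For each $n$, the functions $f_j$ with $j\in J_n$ restrict to a complete marking of $X_n$, and every $G$-uniform function on $X_{n+1}$ is constant on $X_n$.

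Give $X$ the weakest topology in which all $f_j$ are continuous. It is Tychonoff and induces the original topology on each $X_n$. Condition (\ref{eq:marking}) holds throughout $X$. Any index $i$ and any point $x$ lie in $J_n$ and $X_n$ for a common $n$, so Remark \ref{r:witness} shows that the action on $X$ is continuous. A $G$-uniform function on $X$ restricts to one on $X_{n+1}$. It is therefore constant on each $X_n$, and hence on $X$. If $X_0$ has at least two points, then $X$ is not $G$-Tychonoff, so $G$ is not a V-group.

It remains to show that $G$ is a V-group if there is a non-constant admissible functional $\Phi$ on $C$. By Lemma \ref{l:lp}, $G$ is then dense in a locally compact group $K$. Let $X$ be a Tychonoff $G$-space, let $B\subseteq X$ be closed, and let $x_0\notin B$. We construct a $G$-uniform function that vanishes on $B$ and not at $x_0$.

Choose a symmetric neighbourhood $N$ of $e$ in $K$ and a neighbourhood $O$ of $x_0$ such that $(N\cap G)O$ misses $B$. Let $f\colon X\to[0,1]$ be continuous, equal to $1$ near $x_0$ and to $0$ outside $O$. Choose a symmetric open neighbourhood $M$ of $e$ in $K$ with $M^2\subseteq N$ and so small that the first of the following conditions holds; the second holds by the choice of $N$:
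\begin{equation}
\label{eq:f}
f(hx_0)=1\quad(h\in M\cap G),\qquad f(hx)=0\quad(h\in N\cap G,\ x\in B).
\end{equation}

By Remark \ref{r:dense}, there are $v_0,v_1\in L$ with $\Phi(v_0)\neq\Phi(v_1)$. The sets $aM$, $a\in G$, cover $K$. Take $\pi_1,\ldots,\pi_m\in L$, each supported in one of these sets, whose sum is at most $1$ and equals $1$ on the support of $v_1-v_0$. The functions
\[v_0+(\pi_1+\cdots+\pi_l)(v_1-v_0),\qquad l=0,\ldots,m,\]
belong to $L$ and lead from $v_0$ to $v_1$. Comparing consecutive ones, we find $v,w\in L$ and $a\in G$ such that $\Phi(v)\ne\Phi(w)$ and $v=w$ outside $aM$.

For $x\in X$ and $t\in K$ define two elements of $C$ by
\[v^t(h)=v(ht),\qquad u^{x,t}(h)=v(ht)+f(a^{-1}hx)\bigl(w(ht)-v(ht)\bigr).\]
Both expressions are jointly continuous in $(h,x,t)$. So by (A1) the bounded function
\[\Theta(x,t)=\abs{\Phi(u^{x,t})-\Phi(v^t)}\]
is continuous on $X\times K$. For $g\in G$ we have $gv^t=v^{gt}$ and $gu^{x,t}=u^{gx,gt}$. So by (A2), $\Theta(gx,gt)-\Theta(x,t)\to0$ as $g\to e$, uniformly in $x$ and $t$. Choose $\chi\in L$ supported in $M$ with $\chi(e)=1$, and put
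\[\varphi(x)=\max_{t\in K}\chi(t)\Theta(x,t).\]
This function is bounded, and it is continuous because $\chi$ has compact support. It is $G$-uniform because $\varphi(gx)=\max_t\chi(gt)\Theta(gx,gt)$ and $\chi$ is uniformly continuous.

By the first part of (\ref{eq:f}), $u^{x_0,e}=w$ on $G$. Hence $\varphi(x_0)\ge\abs{\Phi(w)-\Phi(v)}>0$. Finally let $x\in B$ and $t\in M$. If $h\in G$ and $w(ht)\ne v(ht)$, then $a^{-1}h\in Mt^{-1}\subseteq N$, and so $f(a^{-1}hx)=0$. Thus $u^{x,t}=v^t$, and $\varphi(x)=0$.
\end{proof}

Together with Lemmas \ref{l:lp}, \ref{l:sigma} and \ref{l:haar}, this gives:

\begin{corollary}
\label{c:neg}
Every V-group is locally precompact, and is contained in no proper $\sigma$-compact subgroup of its completion. In particular, a $\sigma$-compact group is a V-group if and only if it is locally compact.
\end{corollary}

\begin{corollary}
\label{c:pos}
A dense subgroup of a locally compact group that is not locally null is a V-group.
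\end{corollary}

Here are some examples on both sides of the dichotomy.

1. The groups $\Q$ and $({\mathbb Z},\tau_p)$ are not V-groups. Each of them acts continuously on an infinite Tychonoff space whose only equivariant compactification is a point. The same is true of every non-discrete countable group, since a countable locally compact group is discrete.

2. Such an action also exists for every complete group that is not locally compact. This includes $S_\infty$, the isometry group of the Urysohn space, and the additive group of any infinite-dimensional Banach space.

3. A non-measurable subgroup of $\R$, for instance a hyperplane of $\R$ as a vector space over $\Q$, is dense and not locally null. It is thus a second-countable V-group that is not locally compact.

4. Every pseudocompact group $G$ is a V-group. Indeed, by \cite{CR} its completion $K$ is compact, and $G$ meets every non-empty $G_\delta$-subset of $K$, hence every non-empty Baire subset. A Borel set contains a Baire set of the same Haar measure \cite[\S64]{halmos}. So $G$ meets every Borel set of positive measure, and is not null.

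\section{Concluding remarks}

Corollary \ref{c:pos} suggests that the condition in Theorem \ref{th:main} might just say that $G$ is locally precompact and not locally null in its completion. This cannot be proved in ZFC, as the next result shows. The proof uses a pathological submeasure of the kind introduced by Herer and Christensen \cite{HC}.

\begin{theorem}
Under the Continuum Hypothesis, the Cantor group has a dense subgroup of Haar measure zero that is a V-group.
\end{theorem}

\begin{proof}
For $n\ge1$ let $K_n$ be the product of $2^n$ copies of a Boolean group of order $4^n$, and let $A_n\subseteq K_n$ consist of the tuples with at least one zero entry. The normalized measure of $A_n$ is at most $2^{-n}$. Any $2^n$ translates $A_n+t_i$ have a common point, namely the tuple whose $i$-th entry is the $i$-th entry of $t_i$. In the Cantor group $K=\prod_nK_n$, the set
\[A=\{x\colon x_n\in A_n\text{ for infinitely many }n\}\]
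is null and contains $0$.

For $t\in K_n$, give the clopen set $B(n,t)=\{x\in K\colon x_n\notin A_n+t\}$ the weight $2^{-n}$. For $E\subseteq K$, let $\nu(E)$ be the infimum of the total weights of countable covers of $E$ by such sets. Then $\nu$ is monotone, subadditive and translation-invariant. A family of total weight less than $1$ has fewer than $2^n$ members for each $n$, and so does not cover $K$. Hence $\nu(K)\ge1$.

Let $Q\subseteq K$ be compact with $\nu(Q)>0$, and let $T\subseteq A$ be a countable subgroup. Choose $m$ with $2^{-m}<\nu(Q)$, and list $T$ as $(t^n)_{n>m}$, each element appearing infinitely often. Some $x\in Q$ lies outside all the sets $B(n,t^n_n)$, $n>m$. Then $T\cup(x+T)$ is a countable subgroup contained in $A$ and meeting $Q$. Under CH, a recursion of length $\omega_1$ gives a subgroup $G\subseteq A$ that meets every compact set $Q$ with $\nu(Q)>0$. Finitely many translates of a non-empty clopen set cover $K$, so such a set has positive submeasure, and $G$ is dense. The complement of an open set containing $G$ has submeasure zero, so $\nu(G)\ge1$.

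For $u\in C$ put
\[\Phi(u)=\inf\{r>0\colon\nu(\{g\in G\colon u(g)>r\})\le r\}.\]
This functional is bounded and translation-invariant, with $\Phi(0)=0$ and $\Phi(1)=1$. Suppose $u_i\to u$ continuously, let $\e>0$, and define $\mathcal N$ as in the proof of Lemma \ref{l:haar}. The compact set $K\setminus\bigcup\mathcal N$ misses $G$, so it lies in an open set $O$ with $\nu(O)<\e$. By compactness of $K\setminus O$, eventually $\abs{u_i-u}\le\e$ on $G\setminus O$, and then $\abs{\Phi(u_i)-\Phi(u)}\le\e$. So $\Phi$ is admissible, and Theorem \ref{th:main} applies.
\end{proof}

Another question recorded in \cite{Me07}, due to Furstenberg and Scarr, is whether a Tychonoff space with a transitive action of $G$ must be $G$-Tychonoff. A strong negative answer follows by combining our examples, or the one in \cite{Pe17}, with Uspenskij's construction of homogeneous products \cite{usp}.

\begin{theorem}
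There is a continuous transitive action of a topological group on an infinite Tychonoff space whose only equivariant compactification is a point.
\end{theorem}

\begin{proof}
Let $X$ be an infinite Tychonoff $\Q$-space on which all $\Q$-uniform functions are constant, and let $I$ be a set of cardinality $\abs X$. Give the symmetric group $S(I)$ the topology of pointwise convergence, and give the direct sum $\Q^{(I)}$ the topology induced from $\Q^I$. The semidirect product $G=\Q^{(I)}\rtimes S(I)$ is a topological group, and it acts continuously on $X^I$. Let $Y\subseteq X^I$ consist of the maps that take each value $\abs I$ times. This set is $G$-invariant, and already $S(I)$ is transitive on it.

If we vary one coordinate of a point of $Y$ and fix the others, we obtain a copy of $X$ inside $Y$, on which the corresponding summand $\Q$ acts in the original way. So a $G$-uniform function on $Y$ does not change when finitely many coordinates are altered. The finite alterations of a point are dense in $Y$, and hence the function is constant.
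\end{proof}

Several questions remain. Is there, in ZFC, a V-group that is locally null in its completion? Can a proper dense Borel subgroup of $\R$ be a V-group? Finally, the spaces we construct are large, whereas those in \cite{Me88} and \cite{Pe17} are metrizable. We do not know whether every metrizable $\Q$-space is $\Q$-Tychonoff.

\end{document}
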